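\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Np}{N_{+}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\sh}{\mathbf{Sh}}
\newcommand{\tH}{\mathrm{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vs}{\varsigma}
\newcommand{\forg}[1]{\lfloor#1\rfloor}
\newcommand{\seq}[1]{\lvert#1\rceil}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A short proof of the comparison theorem for difference schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
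\maketitle

\tableofcontents

\section*{Introduction}

\subsection{Sums and differences}

Let $M$ be an abelian group, and let $\sigma$ be the left shift on the group of sequences $M^\N$. The calculus of finite differences begins with the remark that $\Delta=\sigma-\id$ is surjective:
\begin{equation}\label{sum}
\Delta(0,\ y_0,\ y_0+y_1,\ \ldots)=(y_0,y_1,y_2,\ldots).
\end{equation}
We show that this identity and textbook sheaf theory suffice to express the cohomology of a difference scheme through that of its underlying scheme.

\subsection{Difference schemes and their cohomology}

A \emph{difference set} is a set $U$ with a self-map $\sigma$, and $\forg{U}$ denotes its underlying set. Difference sets form a topos $\cS$. For an abelian group $M$ in $\cS$, we write $M^\sigma$ and $M_\sigma$ for the kernel and the cokernel of $\Delta=\sigma-\id$.

Toma\v{s}i\'c \cite{T} treats a difference ring $A$ as a commutative ring in $\cS$. Given a topology $\tau$ on schemes, such as the Zariski, \'etale or fppf topology, he attaches to $A$ its $\tau$-spectrum in the sense of Hakim \cite{hakim}. This is a ringed topos
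$$
\pi:(X_\tau,\cO_\tau)\to(\cS,A),
$$
whose definition is recalled in \ref{hakim-site}. An abelian group $N$ in $X_\tau$ then has \emph{absolute} and \emph{relative} cohomology groups
$$
\tH^n(X_\tau,N)=R^n\Gamma(N),\qquad \tH^n(X_\tau/\cS,N)=R^n\pi_*(N),
$$
and the relative groups carry an operator $\sigma$.

On the classical side, we have the scheme $Y=\spec\forg{A}$, its $\tau$-site $Y_\tau$, and the functor $\vs:Y_\tau\to Y_\tau$ of base change along $\spec(\sigma):Y\to Y$. An \emph{equivariant sheaf} is a sheaf $F$ on $Y_\tau$ together with a morphism $F\to F\circ\vs$. Such sheaves form a category $\sh(Y_\tau)^\vs$.

\subsection{The comparison theorem}

The manuscript \cite{T} does not label any one result as its main theorem. Its declared aim is a cohomology theory, and its computations for difference fields and difference curves rest on the following statement \cite[18.8, 20.1, 20.5]{T}, which we regard as its main result.

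\begin{theorem}[Toma\v{s}i\'c]\label{main}
Let $A$ be a difference ring, and let $\tau$ be a topology on schemes, as in \ref{topologies}.
\begin{enumerate}
\item[(a)] There is an equivalence
$$
X_\tau\simeq\sh(Y_\tau)^\vs,
$$
under which $\pi_*$ is the functor of sections over $Y$, and $\cO_\tau$ is the structure sheaf of $Y_\tau$.
\end{enumerate}
Let $N$ be an abelian group in $X_\tau$, and let $\forg{N}$ be its underlying sheaf on $Y_\tau$. For $n\geq0$, and with $\tH^{-1}=0$, we have
\begin{enumerate}
\item[(b)] a natural isomorphism
$$
\tH^n(X_\tau/\cS,N)\simeq\tH^n(Y_\tau,\forg{N});
$$
\item[(c)] a natural exact sequence
$$
0\to\tH^{n-1}(Y_\tau,\forg{N})_\sigma\to\tH^n(X_\tau,N)\to\tH^n(Y_\tau,\forg{N})^\sigma\to0.
$$
\end{enumerate}
\end{theorem}

The original proof of (a) goes through sites and sheaves internal to $\cS$ and their externalisation. Part (b) is obtained from an exact left adjoint to $N\mapsto\forg{N}$, and part (c) from the Leray spectral sequence and the homological algebra of difference modules. The treatments of (c) in \cite{CK,garofali,mcquillan} start from equivariant sheaves, so they do not address (a), and they work in settings where inverse image along the endomorphism is exact.

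\subsection{A shorter route}

Our proof starts from Hakim's definition and uses none of this apparatus. For (a), we write down the equivalence and its inverse, guided by the following description.
\begin{quote}
A section over a difference set $U$ is a family of ordinary sections, indexed by the elements of $U$ and compatible with $\sigma$.
\end{quote}
For (b) and (c), we resolve $N$ by sheaves of sequences. This one resolution computes all three cohomology theories in the theorem, and (c) is then the identity \eqref{sum}.

No inverse image functor enters the proof. It therefore also applies to the small flat site, where the exact left adjoint used in \cite{T} need not exist (Example~\ref{flat}).

\subsection{Organisation of the material}

Section~\ref{essentials} lists the general facts about sites that we use. Section~\ref{equivariant} treats an arbitrary site with an endofunctor. Section~\ref{spectrum} specialises to difference rings and completes the proof. Section~\ref{literature} records the sources of the ideas. No result of \cite{T} is assumed.

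\section{Sheaf theory essentials}\label{essentials}

\subsection{Generated topologies}\label{generated}

Suppose that a Grothendieck topology on a small category is generated by a class of families $\{P_i\to P\}$ which is stable under base change. Then a presheaf is a sheaf if and only if it satisfies the sheaf axiom for these families \cite[II.2.3]{sga4}.

\subsection{Local bijections}\label{local}

A morphism of presheaves $G\to G'$ is \emph{locally bijective} if every section of $G'$ lifts to $G$ on some covering, and any two sections of $G$ with the same image agree on some covering. Such a morphism induces an isomorphism of the associated sheaves \cite[II.5]{sga4}.

\subsection{Acyclic sheaves}\label{acyclic}

By a \emph{site} we mean a small category with a pretopology. Thus base changes of coverings exist, but other fibre products need not. Abelian sheaves on a site form an abelian category with enough injectives.

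An abelian sheaf is \emph{\v{C}ech-acyclic} if its \v{C}ech complex for every covering is exact in positive degrees. Injective sheaves are \v{C}ech-acyclic \cite[03AW]{stacks}. By Cartan's criterion, a \v{C}ech-acyclic sheaf has no higher cohomology on any object \cite[03F9]{stacks}, so resolutions by such sheaves compute cohomology.

\section{Cohomology of equivariant sheaves}\label{equivariant}

\subsection{Equivariant sheaves}\label{setting}

Let $\cC$ be a site with a terminal object $Y$. Let $\vs:\cC\to\cC$ be a functor with $\vs Y=Y$ which preserves coverings, as well as the fibre products $P_i\times_PQ$ in which $P_i\to P$ belongs to a covering. Then
$$
\vs_*F=F\circ\vs
$$
defines a left exact functor on sheaves.

An \emph{equivariant sheaf} $N$ is a sheaf $\forg{N}$ with a morphism $\varphi:\forg{N}\to\vs_*\forg{N}$, that is, with natural maps
$$
\varphi_P:N(P)\to N(\vs P),
$$
where $N(P)$ stands for $\forg{N}(P)$. Morphisms are required to commute with $\varphi$, and the resulting category is denoted $\sh(\cC)^\vs$. The set $N(Y)$ is a difference set with $\sigma=\varphi_Y$.

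Let $h:N\to N'$ be a morphism of equivariant abelian sheaves. The structure map of $N$ restricts to the kernel of $\forg{h}$, because $\vs_*$ is left exact. That of $N'$ descends to the cokernel $Q$, because $\forg{N'}\to\vs_*\forg{N'}\to\vs_*Q$ kills the image of $\forg{h}$. Moreover, $h$ is invertible whenever $\forg{h}$ is. Hence equivariant abelian sheaves form an abelian category, in which exactness is tested on underlying sheaves.

\subsection{Sheaves of sequences}\label{sequences}

For an abelian sheaf $J$, define an equivariant abelian sheaf $\seq{J}$ by
$$
\seq{J}(P)=\prod_{m\geq0}J(\vs^mP),\qquad \varphi(x_0,x_1,\ldots)=(x_1,x_2,\ldots).
$$
An equivariant morphism $N\to\seq{J}$ is a sequence of morphisms $h_m:\forg{N}\to\vs_*^mJ$ with $h_{m+1}=\vs_*(h_m)\circ\varphi$. It is freely determined by $h_0$, so
$$
\Hom(N,\seq{J})\simeq\Hom(\forg{N},J).
$$
It follows that $\seq{J}$ is injective whenever $J$ is. Also, $N\to\seq{J}$ is a monomorphism whenever $h_0$ is. Thus every $N$ has an injective resolution
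\begin{equation}\label{resolution}
0\to N\to I^0\to I^1\to\cdots,\qquad I^k=\seq{J_k}\ \text{ with $J_k$ injective}.
\end{equation}
The derived functors of $N\mapsto N(Y)$ and $N\mapsto N(Y)^\sigma$ are therefore
$$
\tH^n_{\rm rel}(N)=\tH^n(I^\bullet(Y)),\qquad \tH^n_{\rm abs}(N)=\tH^n(I^\bullet(Y)^\sigma).
$$

\begin{proposition}\label{cohomology}
For an equivariant abelian sheaf $N$ and $n\geq0$, there is a natural isomorphism $\tH^n_{\rm rel}(N)\simeq\tH^n(Y,\forg{N})$ and a natural exact sequence
$$
0\to\tH^{n-1}_{\rm rel}(N)_\sigma\to\tH^n_{\rm abs}(N)\to\tH^n_{\rm rel}(N)^\sigma\to0.
$$
\end{proposition}

\begin{proof}
Take a resolution \eqref{resolution}. For every covering $\mathfrak{U}$, we have an equality of \v{C}ech complexes
$$
\check{C}^\bullet(\mathfrak{U},\forg{I^k})=\prod_{m\geq0}\check{C}^\bullet(\vs^m\mathfrak{U},J_k).
$$
Each factor is exact in positive degrees, and hence so is the product. Thus $\forg{I^\bullet}$ is a \v{C}ech-acyclic resolution of $\forg{N}$, and \ref{acyclic} gives the isomorphism.

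Next, $I^k(Y)=J_k(Y)^\N$, with $\sigma$ acting as the shift. By \eqref{sum}, the sequence of complexes
$$
0\to I^\bullet(Y)^\sigma\to I^\bullet(Y)\xrightarrow{\ \Delta\ }I^\bullet(Y)\to0
$$
is exact. Its long exact sequence
$$
\tH^{n-1}_{\rm rel}(N)\xrightarrow{\Delta}\tH^{n-1}_{\rm rel}(N)\to\tH^n_{\rm abs}(N)\to\tH^n_{\rm rel}(N)\xrightarrow{\Delta}\tH^n_{\rm rel}(N)
$$
is the second assertion. Both constructions are natural, since morphisms lift to injective resolutions.
\end{proof}

\begin{remark}
Suppose that $\vs_*$ is the direct image of a geometric morphism, as it is for the Zariski and \'etale sites. Then the operator which $\tH^n(Y,\forg{N})$ inherits from $\tH^n_{\rm rel}(N)$ is the familiar one: pullback, followed by the map induced by the adjoint of $\varphi$. Indeed, both are endomorphisms of the universal $\delta$-functor $\tH^\bullet_{\rm rel}$, and both equal $\varphi_Y$ in degree $0$.
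\end{remark}

\section{The spectrum of a difference ring}\label{spectrum}

\subsection{Topologies on schemes}\label{topologies}

All we require of $\tau$ is the following. For each ring $R$, we are given a site $(\spec R)_\tau$, which is a full subcategory of $R$-schemes containing $\spec R$, and in which base changes of coverings are the scheme-theoretic ones. Base change along a ring homomorphism takes objects to objects and coverings to coverings. The small and big Zariski, \'etale and fppf sites all qualify, with the usual conventions on size. We suppress the canonical isomorphisms expressing transitivity of base change.

\subsection{Elements of difference sets}

Let $\Np$ be the set $\N$ with the successor map $s$. We identify an element $u$ of a difference set $U$ with the morphism
$$
u:\Np\to U,\qquad m\mapsto\sigma^mu,
$$
so that $u\circ s=\sigma u$.

Fix a standard site $\cD$ for $\cS$, namely a small full subcategory which contains $\Np$ and is closed under finite limits, with the jointly surjective families as coverings. A difference set $E$ corresponds to the sheaf $E(U)=\cS(U,E)$ on $\cD$. It is recovered as $E(\Np)$ with the operator $E(s)$. In particular, a difference ring $A$ gives rings $A(U)$, with
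$$
A(\Np)=\forg{A},\qquad A(s)=\sigma.
$$

\subsection{Hakim's spectrum}\label{hakim-site}

We recall the definition from \cite{hakim}, in the form given in \cite[8.2]{T}. For $f:V\to U$ in $\cD$, write $f^*$ for base change along $A(f):A(U)\to A(V)$. Note that $s^*=\vs$.

The category $\cH$ has objects $(U,P)$, where $U\in\cD$ and $P\in(\spec A(U))_\tau$. An arrow
$$
(f,g):(V,Q)\to(U,P)
$$
consists of $f:V\to U$ and an $A(V)$-morphism $g:Q\to f^*P$. The topology of $\cH$ is generated by two kinds of families:
\begin{enumerate}
\item[(I)] $\{(f_\lambda,\id):(U_\lambda,f_\lambda^*P)\to(U,P)\}$, where the $f_\lambda$ are jointly surjective;
\item[(II)] $\{(\id,g_i):(U,P_i)\to(U,P)\}$, where the $g_i$ form a $\tau$-covering.
\end{enumerate}
In \cite{T}, the families (I) are listed only for $P=\spec A(U)$. The others are base changes of these, so the topology is the same.

The topos $X_\tau$ is the category of sheaves on $\cH$. Its ring $\cO_\tau$ is associated to the presheaf $(U,P)\mapsto\Gamma(P,\cO_P)$, and
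$$
(\pi_*N)(U)=N(U,\spec A(U)).
$$

The base changes of (I) and (II) along $(f,g)$ have members
$$
(V\times_UU_\lambda,\ \mathrm{pr}_1^*Q)\qquad\text{and}\qquad(V,\ Q\times_{f^*P}f^*P_i),
$$
so they are again of kinds (I) and (II). By \ref{generated}, the sheaf axiom need only be checked for these two kinds.

\subsection{Restriction and extension}

The \emph{restriction} of $N\in X_\tau$ is the equivariant sheaf $rN$ on $Y_\tau$ given by
$$
rN(P)=N(\Np,P),
$$
with $\varphi_P$ induced by $(s,\id):(\Np,\vs P)\to(\Np,P)$. It is a sheaf by (II).

For $(U,P)\in\cH$ and $u\in U$, put $P_u=u^*P\in Y_\tau$. For an arrow $(f,g):(V,Q)\to(U,P)$ and $v\in V$, put $g_v=v^*g:Q_v\to P_{f(v)}$. Since $\sigma u=u\circ s$, we have
$$
P_{\sigma u}=\vs P_u,\qquad g_{\sigma v}=\vs g_v.
$$
The \emph{extension} of an equivariant sheaf $F$ is the presheaf on $\cH$ given by
\begin{equation}\label{extension}
eF(U,P)=\Bigl\{x\in\prod_{u\in U}F(P_u)\ :\ x_{\sigma u}=\varphi(x_u)\text{ for all }u\in U\Bigr\}.
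\end{equation}
An arrow $(f,g)$ takes $x$ to the family $(F(g_v)(x_{f(v)}))_{v\in V}$, which satisfies the condition in \eqref{extension} by naturality of $\varphi$.

\begin{proposition}\label{equivalence}
The functors $r$ and $e$ are quasi-inverse equivalences between $X_\tau$ and $\sh(Y_\tau)^\vs$.
\end{proposition}

\begin{proof}
\emph{The presheaf $eF$ is a sheaf.}
Let $(x^\lambda)$ be compatible sections on a family of kind (I). Compatibility says that $x^\lambda_v=x^\mu_w$ whenever $f_\lambda(v)=f_\mu(w)$. So there is a unique family $(x_u)_{u\in U}$ with $x_{f_\lambda(v)}=x^\lambda_v$, and it lies in $eF(U,P)$ because the $f_\lambda$ commute with $\sigma$.

Let $(x^i)$ be compatible sections on a family of kind (II). For each $u$, the sections $x^i_u$ glue along the covering $\{(P_i)_u\to P_u\}$ to a unique $x_u\in F(P_u)$. The equality $x_{\sigma u}=\varphi(x_u)$ holds because it holds on each $(P_i)_{\sigma u}$.

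\emph{We have $reF\simeq F$.}
The elements of $eF(\Np,P)$ are the sequences
$$
(x_0,\varphi x_0,\varphi^2x_0,\ldots),\qquad x_0\in F(P),
$$
and $(s,\id)$ acts on them as the shift. Hence $x\mapsto x_0$ is an equivariant isomorphism, natural in $F$.

\emph{We have $N\simeq erN$.}
Consider the arrows
$$
c_u=(u,\id):(\Np,P_u)\to(U,P),\qquad u\in U.
$$
They satisfy $c_{\sigma u}=c_u\circ(s,\id)$ and $(f,g)\circ c_v=c_{f(v)}\circ(\id,g_v)$. Therefore
\begin{equation}\label{unit}
x\mapsto(N(c_u)(x))_{u\in U}
\end{equation}
defines a morphism $N\to erN$, natural in $N$. Over $(\Np,P)$, it is inverse to the bijection $x\mapsto x_0$, since $c_0=\id$. The arrows $c_u$ form a covering of $(U,P)$ of kind (I), so \eqref{unit} is locally bijective. By \ref{local}, it is an isomorphism.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

The equivalence in (a) is Proposition~\ref{equivalence}. The difference set $\pi_*N$ is $N(\Np,Y)$ with the operator induced by $s$. Since the global sections of a difference set are its fixed points, we have
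\begin{equation}\label{sections}
\pi_*N=rN(Y),\qquad\Gamma(N)=rN(Y)^\sigma.
\end{equation}

Let $\cO$ be the structure sheaf of $Y_\tau$, made equivariant by pulling functions back along $\vs P\to P$. Pulling functions back along the projections $P_u\to P$ defines, as in \eqref{unit}, a morphism of presheaves of rings
$$
\Gamma(P,\cO_P)\to e\cO(U,P).
$$
Over the objects $(\Np,P)$, it is the canonical map $\Gamma(P,\cO_P)\to\cO(P)$, which is locally bijective for coverings of kind (II). These objects cover every object of $\cH$, so \ref{local} gives $\cO_\tau\simeq e\cO$. This proves (a).

By \eqref{sections}, the equivalence $r$ identifies the derived functors:
$$
\tH^n(X_\tau/\cS,N)=\tH^n_{\rm rel}(rN),\qquad\tH^n(X_\tau,N)=\tH^n_{\rm abs}(rN).
$$
Base change preserves coverings and fibre products of schemes, so $(Y_\tau,\vs)$ satisfies the assumptions of \ref{setting}. Thus (b) and (c) are Proposition~\ref{cohomology}. \qed

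\begin{remark}
When $\tau$ is one of the usual topologies, $\cO(Y)=\forg{A}$, so (a) recovers the difference ring from its spectrum as $\pi_*\cO_\tau=A$.

The theorem is stated in \cite[20.5]{T} for affine difference schemes, and is also applied there to equivariant sheaves on proper curves \cite[20.12]{T}. Proposition~\ref{cohomology} covers this use, since it holds for the $\tau$-site of any scheme with an endomorphism.
\end{remark}

\section{Comparison to literature}\label{literature}

\subsection{Work of Toma\v{s}i\'c}

The theorem, the generator $\Np$ and most of our notation come from \cite{T}. So does the functor $\seq{-}$, which appears in \cite[20.5]{T} as the right adjoint of the forgetful functor.

To obtain (a), that manuscript interprets the internal notions of category, presheaf, sieve, coverage and sheaf in difference sets \cite[\S13]{T}. It then matches internal sheaves with equivariant sheaves, and applies the externalisation theorem for internal sites \cite[C2.5.4]{elephant}. Formula \eqref{extension} replaces these steps. Identity \eqref{sum} replaces the Leray spectral sequence and the computation of $\mathrm{Ext}$ for difference modules in \cite[\S17]{T}.

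For (b), the argument in \cite{T} is that the forgetful functor has an exact left adjoint and hence preserves injectives. This is valid when $\vs_*$ is the direct image of a geometric morphism. The following example shows that it can fail for $\tau=\mathrm{fppf}$, if the small site is understood to consist of flat schemes. It is adapted from the observation of Behrend and Gabber that the lisse-\'etale topos is not functorial; see \cite[07BF]{stacks}.

\begin{example}\label{flat}
Let $k$ be a field, and let $A=k[t]$ with $\sigma(p(t))=p(0)$. Let $Y_\tau$ consist of the affine schemes which are flat and finitely presented over $Y$, with fppf coverings. Multiplication by $t$ is a monomorphism $\cO\to\cO$, by flatness. Embed $\cO$ in an injective abelian sheaf $J$.

The sheaf $\cO$ is represented by $\mathbb{A}^1_Y$. By Yoneda's lemma, every morphism of abelian sheaves $\beta:\cO\to\vs_*J$ has the form
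$$
\beta(a)=J(\vs a)(b),\qquad a:P\to\mathbb{A}^1_Y,
$$
for a fixed $b\in J(\vs\mathbb{A}^1_Y)$. Since $\sigma(t)=0$, we have $\vs(ta)=\vs(0)$, whence $\beta\circ t=0$. Therefore the nonzero morphism $\cO\to\vs_*\cO\to\vs_*J$ does not extend along $t$, and $\vs_*J$ is not injective.

Now $\vs_*J$ is a direct factor of the sheaf underlying the injective object $\seq{J}$. So the forgetful functor does not preserve injectives, and has no exact left adjoint. Our proof of Theorem~\ref{main} applies to this site unchanged.
\end{example}

\subsection{Work of Cha{\l}upnik--Kowalski, Garofali and McQuillan}

Cha{\l}upnik and Kowalski independently proved the exact sequence (c) for equivariant sheaves, which they call left difference sheaves \cite[Theorem~3.5]{CK}. They first realise these as sheaves on an auxiliary difference site, and they assume that the original site is subcanonical and has finite limits.

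Garofali \cite{garofali} constructs another auxiliary site, starting from a site with finite limits and countable coproducts. McQuillan \cite{mcquillan} dispenses with an auxiliary site and checks directly that there are enough injectives, as we do in \ref{sequences}. Both work with a geometric morphism, and both obtain a spectral sequence for the more general groups $\mathrm{Ext}(M,N)$, which we do not consider.

\subsection{Classical sources}

The individual devices used above are classical. Resolving equivariant sheaves by coinduced ones goes back, for group actions, to \cite[Chapter~V]{tohoku}. Using \v{C}ech-acyclic sheaves to handle direct images is the method of \cite{artin}. The second half of the proof of Proposition~\ref{cohomology} is the usual derivation of the Wang sequence; a related two-term argument for quiver sheaves is in \cite{GK}. Proposition~\ref{equivalence} is in the spirit of the comparison lemma \cite[III.4.1]{sga4}, but the explicit inverse spares us both that lemma and the determination of an induced topology.

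What this note adds is the direct passage from Hakim's site to equivariant sheaves, and the observation that the comparison theorem needs no inverse image functor.

\end{document}
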